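\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Gromov's cube criterion for continuous metrics}
\author{Claude}
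\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continuous Riemannian metric on a closed manifold has scalar curvature at least $\kappa$ in Gromov's polyhedral sense if and only if it is a uniform limit of smooth metrics with scalar curvature at least $\kappa$. Gromov's condition, which we read variationally, is that the product with the two-dimensional space form of scalar curvature $-\kappa$ contains no mean convex cube with acute dihedral angles. The result holds in every dimension and answers a question of Burkhardt-Guim. The proof tilts the cubes so that their faces become graphs, and derives from them a Caccioppoli inequality for the metric.
\end{abstract}
\maketitle

\section{Introduction}

Gromov \cite{G} observed that the sign of the scalar curvature can be read off from cubes. A smooth metric satisfies $R\ge0$ exactly when it contains no cube with strictly mean convex faces and acute dihedral angles. Mean convexity is a statement about areas, and angles involve no derivatives of the metric. He therefore proposed this criterion as a definition for continuous metrics, with the bound $R\ge\kappa$ obtained by first taking a product with a space form. Following \cite[(4.1)]{L3}, we use the simply connected surface $S_\kappa$ of constant scalar curvature $-\kappa$.

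This proposal motivated the dihedral rigidity conjecture. Li proved the conjecture for certain three-dimensional polyhedra \cite{L1} and for prisms \cite{L2}. General convex polytopes have since been treated with Dirac operators \cite{WXY1,Br,BW,Bi}. These results show that smooth metrics with $R\ge0$ obey polyhedral comparison. They do not describe the continuous metrics that obey it.

Building on \cite{Ba}, Burkhardt-Guim \cite{BG} gave a second definition, using the Ricci flow from continuous initial data. She showed that it characterizes uniform limits of smooth metrics with $R\ge\kappa$, and asked the following.

\begin{ques}[{\cite[Question 2]{BG}}; see also {\cite[Section 4.2]{L3}}, \cite{AFNP}]\label{q}
Suppose a continuous metric on a closed manifold has $R\ge\kappa$ in Gromov's sense. Does its Ricci flow have $R\ge\kappa$?
\end{ques}

The closest results we know concern other notions. Distributional bounds agree with bounds by approximation for metrics in $C^0\cap W^{1,n}$ \cite{LLS}; see also \cite{JSZ}. A three-dimensional notion based on inverse mean curvature flow is studied in \cite{FGP}.

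The literature does not fix a class of cubes for continuous metrics. Gromov allows singular faces, and suggests defining mean convexity by requiring that small outward deformations increase area \cite[Sections 1.2 and 1.5]{G}. We treat the angles in the same way.

Fix an orthonormal basis $e_1,\dots,e_m$ of $\RR^m$. Put $e_{-i}=-e_i$, $p_i=p\cdot e_i$ and $Q_s=\{|p|_\infty<s\}$. The \emph{chamber} $E_i=\{p_i>p_j\text{ for all }j\ne i\}$ is the cone over a face of $Q_1$. Let $W=\bigcup\partial E_i$ be the cone over the edges. Write $\Omega^+$ for the set of points where $\Omega$ has positive upper density.

\begin{defi}\label{def}
Let $G$ be a continuous metric on $N^m$. An \emph{acute cube} consists of a smooth embedding $\Phi:Q_s\to N$ and a compact set $\Omega\subset Q_s$ of finite perimeter containing a neighborhood of $0$, with the following property. There are $\ep>0$ and an open set $U\supset\Omega$ such that, with respect to $\Phi^*G$,
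\begin{equation}\label{acute}
\Per(\Omega')\ge\Per(\Omega)+(\sqrt2+\ep)\Area\big(W\cap(\Omega'^+\setminus\Omega^+)\big)+\ep\Vol(\Omega'\setminus\Omega)
\end{equation}
whenever $\Omega\subset\Omega'\Subset U$. Its faces are the sets $\partial\Omega\cap E_i$.
\end{defi}

For a smooth cube in a smooth metric, this says precisely that the faces are strictly mean convex and the dihedral angles are acute (Section \ref{smooth}). Our main result is the following.

\begin{theo}\label{main}
Let $g$ be a continuous metric on a closed manifold $M^n$, $n\ge2$, and let $\kappa\in\RR$. The following are equivalent:
\begin{enumerate}
\item $M\times S_\kappa$ contains no acute cube;
\item every point of $M$ has a neighborhood $V$ such that $V\times S_\kappa$ contains no acute cube;
\item the regularizing Ricci flow of $g$ has $R\ge\kappa$ at all positive times;
\item $g$ is a uniform limit of smooth metrics with $R\ge\kappa$.
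\end{enumerate}
\end{theo}

Thus, with Definition \ref{def}, the answer to Question \ref{q} is yes. When $\kappa=0$ the theorem concerns cubes in $M\times\RR^2$. We do not prove that cubes in $M$ alone suffice.

The equivalence of (1) and (2) is a local-to-global principle of the kind asked for in \cite[Section 1.2]{G}. Combining the theorem with \cite[Theorem 1.7 and Corollary 1.9]{BG} gives further consequences.

\begin{coro}
On closed manifolds, condition (1) is preserved under uniform limits, and the bounds $\kappa$ add under products. If (1) holds with $\kappa>0$, then $M$ has a smooth metric of positive scalar curvature. If (1) holds with $\kappa=0$ on a torus, then $(M,g)$ is isometric to a flat torus as a metric space.
\end{coro}

\subsection{An outline of the proof}
The substance of the theorem is (2)$\Rightarrow$(3). At scale $r$, a curvature bound is a signal of size $r^2$, while a continuous metric is only $o(1)$-close to a flat one. So we must show that the absence of acute cubes forces some regularity.

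Without acute cubes, a cube can be enlarged without increasing $\Per(\Omega)-\sqrt2\Area(W\cap\Omega^+)$ (Section 2). We tilt the cube in $M\times S_\kappa$ so that its faces and edges are transversal to $S_\kappa$. The functional then has a second order expansion in the $L^2$ norm of the metric perturbation (Section 3). Its linear term is an average of the linearized scalar curvature.

After averaging over positions and rotations, suitable cubes make the quadratic term positive. At high frequencies this follows from Jensen's inequality. At intermediate frequencies we use a linearized form of the free boundary slicing of \cite{L2} (Appendix \ref{waves}). The result is a Caccioppoli inequality for the distance of $g$ from flat metrics (Section 4). In Section 5 we integrate it against a solution of the conjugate heat equation.

\subsection{Some future perspectives}
The factor $S_\kappa$ is essential to our argument, because faces in $M$ itself can gain area at first order by following thin layers where the metric is small. It would be interesting to remove this factor when $\kappa=0$. The parabolic cubes of \cite{L3} and the pointwise questions of \cite{BG} also remain open.

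\section{Preliminaries of acute cubes}
We write $g_0$ for the Euclidean metric, $|\cdot|$ for Euclidean measure, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Put $f=e_i$ on $E_i$. Then $f=\nabla|p|_\infty$ and $\dv f=\sqrt2\,\cH^{m-1}\llcorner W$.

\subsection{Smooth cubes}\label{smooth}
Let $G$ be smooth and $\Omega=\overline{Q_1}$. Pushing a face outward in \eqref{acute} gives $H\ge\ep$. Pushing an edge of angle $\theta$ along $W$ creates at most $2\cos(\theta/2)$ units of area per unit of $W$ swept. Hence $2\cos(\theta/2)\ge\sqrt2+\ep$, and $\theta<\pi/2$.

Conversely, take a smooth cube with $H>0$ and acute angles. By the collar theorem, choose $\Phi$ so that $\Omega=\overline{Q_1}$ and, near the $i$th face, $p_i-1$ is the signed distance to that face. The unit field $\nabla^Gp_i$ on $E_i$ has positive divergence near $\partial\Omega$. Along the edges, its normal component jumps across $W$ by $2\cos(\theta/2)>\sqrt2$. The divergence theorem gives \eqref{acute}. This is a paired calibration in the sense of \cite{LM}.

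\subsection{Limits of smooth metrics}
The next statement is Gromov's theorem in the setting of Definition \ref{def}. We use a Dirac operator with a potential, in the spirit of \cite{CZ,WXY2}.

\begin{prop}\label{converse}
If $G$ is a locally uniform limit of smooth metrics $G_j$ with $R(G_j)\ge-o(1)$, then $G$ has no acute cube.
\end{prop}

\begin{proof}
Suppose $\Omega$ is one, and work in its chart. Put $\mathcal J=\cH^{m-1}\llcorner\partial^*\Omega+\sqrt2\,\cH^{m-1}\llcorner(W\setminus\Omega^+)$. Choose $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ near $\Omega$. Apply \eqref{acute} to $\Omega\cup\{\varphi>t\}$ and integrate in $t$. For continuous $0\le\varphi\in W^{1,1}$ supported in $\operatorname{spt}\chi$, this gives, with respect to $G_j$,
\begin{equation}\label{trace}
\int\varphi\,d\mathcal J+\ep\int_{\Omega^c}\varphi\le(1+o(1))\int_{\Omega^c}|\nabla\varphi| .
\end{equation}

Extend the $G_j$ from $\operatorname{spt}\chi$ to uniformly equivalent metrics on $\RR^m$ that are Euclidean at infinity. Choose a smooth $\tau:\RR^m\to[0,1]$ that vanishes near $\Omega$ and equals $1$ outside a compact subset of the interior of $\{\chi=1\}$. Set
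\[
h=\min\{K\tau/(1-\tau),L_j\},\qquad v=\Lambda\chi1_{\Omega^c}f+h\,p/|p| .
\]
Since $|\nabla h|\le C(K+h)^2/K$, we can fix $K$ so that the trace norm of $Dv$ satisfies
\[
\|Dv\|\le\Lambda\chi\mathcal J+(\Lambda|\nabla\chi|+h^2/2+C_K)1_{\Omega^c}.
\]
Also $|v|^2\ge(\Lambda^2\chi^2+h^2)1_{\Omega^c}$, because $f\cdot p>0$.

On the spinor bundle of $T\RR^m\oplus\RR^m$, consider $D+\hat c(v)$, where $\hat c$ is Clifford multiplication by the second summand. This Callias operator is homotopic, through Fredholm operators, to the Euclidean Bott--Dirac operator, which has index one (see \cite{An,WXY2}). So it has a zero mode $\psi\ne0$ in $H^1$, which is continuous because $v$ is bounded. The Lichnerowicz formula gives
\[
\int|\nabla\psi|^2+(R/4+|v|^2)|\psi|^2\le\int|\psi|^2\,d\|Dv\| .
\]

Fix $\Lambda$ with $\ep\Lambda\ge4(C_K+1)$, and $\sigma\in(0,\frac14)$ with $4\sigma\Lambda\le\ep$. For large $j$, \eqref{trace} with $\varphi=\chi|\psi|^2$ bounds $\Lambda\int\chi|\psi|^2d\mathcal J$ by
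\[
\int_{\Omega^c}(1-\sigma)|\nabla\psi|^2+\big((1+2\sigma)\Lambda^2\chi^2+2\Lambda|\nabla\chi|-\ep\Lambda\chi\big)|\psi|^2 .
\]
Where $\chi\ne1$ we have $h=L_j$, which we take large. It follows that
\[
\sigma\int|\nabla\psi|^2+\int_{\Omega^c}|\psi|^2\le o(1)\int_\Omega|\psi|^2 .
\]
This contradicts the Poincar\'e inequality for $|\psi|$ on a fixed ball containing a neighborhood of $\Omega$.
\end{proof}

\subsection{Enlarging a cube}
For a continuous metric on $Q_3$, put
\[
\cA(\Omega)=\Per(\Omega)-\sqrt2\Area(W\cap\Omega^+).
\]
Let $e(\Omega)$ be the same quantity for $g_0$. By the divergence theorem,
\[
e(\Omega)=\frac12\int_{\partial^*\Omega}|\nu-f|^2,
\]
where $f$ denotes the exterior trace. For $\phi:\partial Q_1\to\RR$, let $\Psi_\phi(p)=(1+\phi(p/|p|_\infty))p$ and $\Omega_\phi=\Psi_\phi(Q_1)$.

\begin{lemm}\label{grow}
Fix $s\in(0,1)$. Let $G$ be a continuous metric on $Q_3$ with no acute cube and $|G-g_0|\le\ep$, where $\ep$ is small. Let $Q_{s/2}\subset\Omega_0\subset Q_1$ with $e(\Omega_0)\le\ep$. Then there are $E\ge0$ and a Lipschitz function $\phi$ such that $\|\phi\|_{W^{1,\infty}}=o(1)$, $\|\phi\|_{H^1}^2\le CE$, $e(\Omega_\phi)\le E+o(E)$, and
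\[
\cA(\Omega_\phi)-e(\Omega_\phi)+E\le\cA(\Omega_0)+o(E).
\]
The terms $o(\cdot)$ are uniform as $\ep\to0$.
\end{lemm}

\begin{proof}
\emph{Step 1.} For $0<\ep'<\ep$, minimize
\[
\Per(\Omega)-(\sqrt2+\ep')\Area(W\cap\Omega^+)-\ep'\Vol(\Omega)
\]
among sets with $Q_{s/2}\subset\Omega\subset Q_2$ and $|\Omega|\le|Q_1|$. To see that a minimizer exists, choose unit vectors $e_i'$ in some Euclidean space with $|e_i'-e_j'|=\sqrt2+\ep'$ for $j\ne\pm i$. Up to a constant, the first two terms are the total variation of $\sum e_i'1_{E_i\setminus\Omega}$, so they are lower semicontinuous.

Comparison with $\Omega_0$ gives $e(\Omega)\le C\ep$. An admissible set with $e=0$ has $\nu=f$, so it is a cube $Q_r$ with $r\le1$. By compactness, $|\Omega\setminus Q_1|=o(1)$.

A small ball $B$ outside $Q_{s/2}$ meets at most one chamber from each opposite pair. Subtracting from $f$ the mean of $m$ vectors $e_i$, one from each pair, gives a field of length $\sqrt{1-1/m}$ on $B$. Hence
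\begin{equation}\label{gap}
\sqrt2\,|W\cap Z^+|\le\sqrt{1-1/m}\,\Per_{g_0}(Z)\qquad\text{for }Z\subset B.
\end{equation}
Comparing $\Omega$ with $\Omega\setminus B_\rho(p)$ and using \eqref{gap} gives the usual density bound $|\Omega\cap B_\rho(p)|\ge c\rho^m$ for $p\in\overline\Omega\setminus\overline{Q_{s/2}}$ and small $\rho$. Therefore $\overline\Omega\subset Q_{3/2}$ and $|\overline\Omega\setminus\Omega|=0$.

If $|\Omega|<|Q_1|$, every $\Omega'\supset\Omega$ in a small neighborhood of $\overline\Omega$ is a competitor. Then $\overline\Omega$ is an acute cube, which is excluded. Letting $\ep'\to0$, we obtain a set $\Omega$ with $|\Omega|=|Q_1|$, $\cA(\Omega)\le\cA(\Omega_0)$ and $E:=e(\Omega)\le C\ep$.

\emph{Step 2.} Let $\Sigma_2\subset\partial^*\Omega$ be the part where $|\nu-f|>1/(4\sqrt m)$. Its area is at most $CE$. Elsewhere, rays from $0$ exit $\Omega$ transversally. So, outside a part of area $CE$, the boundary lies over rays that cross it exactly once.

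Let $\mu$ be the radial projection of $|\nu-f|\cH^{m-1}\llcorner\partial^*\Omega$ to $\partial Q_1$. It is the sum of a function of $L^2$ norm at most $C\sqrt E$ and a measure of mass at most $CE$. The function $\phi_1(p)=\int_0^\infty1_\Omega(rp)\,dr-1$ satisfies $|D\phi_1|\le C\mu$.

Let $Y_\lambda$ be the set of rays that cross once and at which the maximal function of $\mu$ is at most $\lambda$. By the $L^2$ and weak $L^1$ maximal inequalities and the pigeonhole principle, some $\lambda\in[\ep^{1/5},\ep^{1/10}]$ satisfies $\lambda^2|Y_\lambda^c|\le CE/|\log\ep|$. Let $\phi$ be a $C\lambda$-Lipschitz extension of $\phi_1|_{Y_\lambda}$.

The two boundaries agree outside a set of area $CE/\lambda^2$, and
\[
e(\Omega_\phi)\le E+C\lambda^2|Y_\lambda^c|=E+o(E).
\]
The volumes differ by at most $CE/\lambda^2=o(\sqrt E)$, so the Poincar\'e inequality gives the bounds on $\phi$. Finally, $|W\cap Z^+|\le\Per_{g_0}(Z)$ for $Z=\Omega\triangle\Omega_\phi$. Hence $\cA-e$ changes by at most $C\ep E/\lambda^2=o(E)$.
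\end{proof}

\section{Ancillary estimates for tilted cubes}\label{tilt}

\subsection{The second order expansion}
Let $m=n+2$ and write $p=(x,w)\in\RR^n\times\RR^2$. We call $x$ horizontal and $w$ vertical. Choose the basis $e_1,\dots,e_m$ with vertical parts
\[
\tau_i=\sqrt{2/m}\,\big(\cos(\pi i/m),\sin(\pi i/m)\big),
\]
which is possible because $\sum\tau_i\otimes\tau_i=I_2$. Put $\tau_{-i}=-\tau_i$.

The \emph{pieces} $P$ of $Q_s$ are of two kinds:
\begin{itemize}
\item its faces, with weight $\omega_P=1$ and normal $\nu_P=e_i$;
\item its \emph{walls} $Q_s\cap\partial E_i\cap\partial E_j$, $j\ne\pm i$, with $\omega_P=-\sqrt2$ and $\nu_P=(e_i-e_j)/\sqrt2$.
\end{itemize}
Let $\Pi_P$ be the orthogonal projection to $\nu_P^\perp$.

The $\tau_i$ are distinct points on a circle. So every $\nu_P$ has a nonzero vertical part, and every facet of a piece projects injectively to $\RR^n$. Consequently a function $\sigma(x)$ satisfies
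\begin{equation}\label{fiber}
\int_P|\sigma|\le C\|\sigma\|_{L^1},\qquad\int_{\{\dist(\cdot,\partial P)<\delta\}}|\sigma|\le C\delta\|\sigma\|_{L^1},
\end{equation}
where both integrals are taken in the hyperplane of $P$.

Let $B_*=B_{4\sqrt m}\subset\RR^n$. In this section $g=g_0+h$ is smooth, and $|h|,|\kappa|,\vartheta\le\ep$. We assume that on $2B_*$ the metric $g$ is within $\vartheta$ of a continuous metric whose product with $S_\kappa$ has no acute cube. The functional $\cA$ refers to this product, with the metric $(1-\kappa|w|^2/8)^{-2}|dw|^2$ on $S_\kappa$. Put
\[
a=\sqrt{\det g}\,(g\oplus I_2)^{-1/2}-I_m,\qquad \ell=-2\dv\dv a-\kappa,
\]
\[
\Lambda_s=(s-|p|_\infty)_+,\qquad \cL(s)=\frac12\int_{\RR^m}(\Lambda_1-\Lambda_s)\,\ell .
\]
Since $a=\frac12(\tr h\,I_m-h)+O(|h|^2)$, the linear part of $\ell+\kappa$ is the linearized scalar curvature $\dv\dv h-\Delta\tr h$.

Let $\Psi=\Phi\circ\Psi_\phi$, where $\Phi$ is smooth and both factors are $o(1)$-close to $\id$ in $W^{1,\infty}$. In the chart $\Phi$ we have $\cA(\Psi_\phi Q_s)=\sum\omega_P\Area(\Psi P)$. Choose a vertical vector $v_P$ with $v_P\cdot\nu_P=1$, and write
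\[
\Psi P=\{p+\zeta_P(p)v_P:p\in P'\},
\]
where $P'$ lies in the hyperplane of $P$. Extend $\zeta_P$ to be constant along $v_P$. On $\Psi P$ we then have $\nu\,d\cH^{m-1}=(\nu_P-\nabla\zeta_P)\,dp$, and the area element of $g+|dw|^2$ is $|(I+a)\nu|$.

For a symmetric matrix field $b$, the divergence theorem in each chamber gives
\begin{equation}\label{null}
\sum_P\omega_P\int_{\Psi P}b\nu_P\cdot\nu=\int_{\Psi Q_s}(f\circ\Psi^{-1})\cdot\dv b .
\end{equation}
For $\Psi=\id$ this equals $\int\Lambda_s\dv\dv b$. Subtract \eqref{null} with $b=I+a$ from the areas, and apply Taylor's formula. We get
\begin{equation}\label{exp}
\cA=-\frac12\int\Lambda_s\ell+\sum_P\omega_P\Big(\frac12\int_{P'}|\Pi_P(a\nu_P-\nabla\zeta_P)|^2+T_P(a)\Big)+\mathrm{Err},
\end{equation}
where
\[
T_P(b)=\int(1_{P'}-1_P)\,b\nu_P\cdot\nu_P-\int_{P'}b\nu_P\cdot\nabla\zeta_P,
\]
\[
|\mathrm{Err}|\le o(1)\Big(\|a\|^2_{L^2(B_*)}+\sum\|\nabla\zeta_P\|_{L^2(P')}^2+|\kappa|\Big)+C\vartheta .
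\]
The curvature of $S_\kappa$ enters to first order through \eqref{null}, which accounts for the term $-\kappa$ in $\ell$. By \eqref{null}, $\sum\omega_PT_P(b)=0$ whenever $b=b(x)$ is divergence free.

To estimate the first term of $T_P$, deform $\id$ linearly to $\Phi$, and then follow $\Phi\circ\Psi_{t\phi}$. In the second stage the facets between two walls slide within themselves, so only the edges contribute. Calling this deformation $\Psi^t$, we obtain
\begin{equation}\label{sweep}
\int(1_{P'}-1_P)\sigma=\int_0^1\int_{\partial P}(\sigma\circ\Psi^t)\,b_t\,dt,\qquad
|b_t|\le C\big(\sup_{\partial P}|\Phi-\id|+|\phi|1_{\rm edges}\big).
\end{equation}
Here $b_t$ is the normal velocity times a Jacobian. The horizontal projection of $\Psi^t$ is bi-Lipschitz on each facet. So \eqref{sweep} is bounded by $C\|\sigma\|_{L^2}(\sup_{\partial P}|\Phi-\id|+\|\phi\|_{H^1})$.

\begin{lemm}\label{crude}
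For fixed $s$ and small $\ep$, we have $\cL(s)\ge-C\|h\|_{L^2(B_*)}^2-o(|\kappa|)-C\vartheta$.
\end{lemm}

\begin{proof}
Apply Lemma \ref{grow} with $\Omega_0=Q_s$, and expand both sides by \eqref{exp}. The face terms that are quadratic in $\nabla\zeta_P$ add up to $e(\Omega_\phi)+o(E)$. The remaining quadratic terms are $O(\|a\|_{L^2}\sqrt E+\|a\|_{L^2}^2)$. Hence
\begin{equation}\label{coerce}
\cL(s)\ge E/2-C\|a\|_{L^2(B_*)}^2-o(|\kappa|)-C\vartheta. \qedhere
\end{equation}
\end{proof}

\subsection{Passing to the limit}
Consider a sequence as above with $\ep_j\to0$, and numbers $\gamma_j\to0$. Assume
\[
\kappa_j=O(\gamma_j^2),\qquad \vartheta_j=o(\gamma_j^2),\qquad h_j/\gamma_j\rightharpoonup2k\text{ in }L^2(2B_*),\qquad \dv k=\nabla\tr k .
\]
Then $a_j/\gamma_j\rightharpoonup a_\infty=\tr k\,I_m-k$, and $a_\infty$ is divergence free. Put $a_j^\sharp=a_j/\gamma_j-a_\infty$.

For a $C^1$ vector field $X$ on $\RR^m$, let $\alpha_P=\Pi_P(k\nu_P+\nabla(X\cdot\nu_P))$. Summing over the pieces of $Q_s$, define
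\[
\cE(s)=\frac12\min_{\phi\in H^1(\partial Q_s)}\sum_{\rm faces}\int_P|\alpha_P+\nabla\phi|^2-\frac1{\sqrt2}\sum_{\rm walls}\int_P|\alpha_P|^2 .
\]
Put $\cD_s[k,X]=\cE(1)-\cE(s)$. This is a quadratic form in the $\alpha_P$, bounded with respect to their $L^2$ norms.

For a unit vector $\nu$ with nonzero vertical part, let
\[
q_\nu(b,\eta)=\tfrac12|\Pi_\nu(b\nu-\eta)|^2-b\nu\cdot\eta .
\]
Let $\zeta_{j,\nu}(x)\rightharpoonup0$ in $H^1$ solve the uniformly elliptic equation $\dv V_j=0$, where
\[
V_j=a_j^\sharp\nu+\Pi_\nu(a_j^\sharp\nu-\nabla\zeta_{j,\nu}).
\]
Put $F_{j,\nu}=q_\nu(a_j^\sharp,\nabla\zeta_{j,\nu})$. Different choices of $\zeta_{j,\nu}$ change $F_{j,\nu}$ by $o(1)$ in $L^1_{\rm loc}$.

\begin{lemm}\label{limit}
(a) If $a_j^\sharp\to0$ in $L^2$, then $\liminf\gamma_j^{-2}\cL_j(s)\ge\cD_s[k,X]$ for all $s$ and $X$.

(b) In general, for small $s$ and every constant symmetric matrix $c$,
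\[
\liminf\Big(\gamma_j^{-2}\cL_j(s)-\sum_P\omega_P\int_PF_{j,\nu_P}\Big)\ge-C\|k-c\|_{L^2(B_*)}^2-C's .
\]
The sum is over the pieces of $Q_1$. The constant $C$ depends only on $n$, and $C'=C\sup_j\|h_j/\gamma_j\|^2_{L^2(2B_*)}$.
\end{lemm}

\begin{proof}
We may assume that the lower limit is a finite limit and that $X$ is smooth.

In (a), let $\Phi_j=\id+\gamma_jX$. Let $\Omega_0$ be the radial graph over $\partial Q_s$ with normal displacement $\gamma_j\phi_0$, for a fixed Lipschitz function $\phi_0$.

In (b), let $X=-cp$ and $\Omega_0=Q_s$. For each piece of $Q_1$ choose a cutoff $\theta_P$ that equals $1$ on $P$ outside $Q_{2s}$ and outside the $s$-neighborhood of $\partial P$. We require its support to avoid $\partial P$, $Q_{3s/2}$ and the other pieces. Let $\Phi_j$ be $\id+\gamma_jX$ followed by
\[
p\mapsto p+\gamma_j\sum_{\rm walls}\theta_P(p)\,\zeta_{j,\nu_P}(x)\,v_P .
\]
This map becomes smooth and $C^1$-close to $\id$ after changing $\zeta_{j,\nu}$ by $o(1)$ in $H^1$. Indeed, up to $o(1)$ in $L^2$, the field $\gamma_ja_j^\sharp$ may be replaced by $a_j$ minus a slowly shrinking mollification of $a_j$. The fourth power of the $L^4$ norm of this field is $o(\gamma_j^2)$. Now use the $L^4$ elliptic estimate and the truncation \eqref{trunc}.

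Apply Lemma \ref{grow} in the chart $\Phi_j$. The computation leading to \eqref{coerce} gives $E=O(\gamma_j^2)$. Hence
\[
\cA(\Omega_{\phi_j})\le\cA(\Omega_0)+o(\gamma_j^2).
\]
Along a subsequence, $\phi_j/\gamma_j\rightharpoonup\phi$ in $H^1(\partial Q_1)$, and strongly in $L^2$ on the edges.

Expand both sides by \eqref{exp}. Since $\dv a_\infty=0$, we may replace $a_j$ by $\gamma_ja_j^\sharp$ in all the $T_P$. In \eqref{sweep}, $a_j^\sharp\circ\Psi^t$ tends weakly to zero and $b_t/\gamma_j$ converges strongly. So the first term of $T_P$ is $o(\gamma_j^2)$. Writing $z_j=\zeta_P/\gamma_j$, each piece therefore contributes $\gamma_j^2\omega_P\int_{P'}I_j$, where
\[
I_j=\tfrac12|\Pi_P(a_\infty\nu_P+a_j^\sharp\nu_P-\nabla z_j)|^2-a_j^\sharp\nu_P\cdot\nabla z_j .
\]

In (a), $\Pi_P(a_\infty\nu_P-\nabla z_j)$ converges strongly to $-\alpha_P$ on the walls and to $-\alpha_P-\nabla\phi_0$ on the inner faces. It converges weakly to $-\alpha_P-\nabla\phi$ on the outer faces. Use lower semicontinuity, and then minimize over $\phi_0$.

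In (b), we have $|\nabla z_j|\le C|\Pi_P\nabla z_j|$, so $I_j\ge-C(|a_j^\sharp|^2+|a_\infty|^2)$. By \eqref{fiber}, the parts of the outer faces where $\theta_P\ne1$ cost at most $C's$.

On the rest of an outer face, write $z_j=z+z_j'$ with $z_j'\rightharpoonup0$. The cross terms tend to zero, and the term involving only $a_\infty$ and $z$ is nonnegative. Convexity gives
\[
q_{\nu_P}(a_j^\sharp,\nabla z_j')\ge F_{j,\nu_P}-V_j\cdot\nabla(z_j'-\zeta_{j,\nu_P}).
\]
The last term integrates against $\theta_P$ to $o(1)$, because $V_j=V_j(x)$ is divergence free and bounded in $L^2$.

On the walls of $Q_1$, our choice of $\Phi_j$ gives
\[
\int I_j=\int F_{j,\nu_P}+\tfrac12\int|\alpha_P|^2+O(C's)+o(1),\qquad\alpha_P=\Pi_P(k-c)\nu_P .
\]
The pieces of $Q_s$ contribute at most $C's+C\|k-c\|^2_{L^2}$ in absolute value. Adding these estimates proves (b).
\end{proof}

\section{A Caccioppoli inequality for the metric}

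For $g$ close to $g_0$ on $\RR^n$, we measure the distance from flat metrics by
\[
\Theta(x,r)=\inf_y\ \sup_{K\ge1}K^{-5}\fint_{B_{Kr}(x)}\dist^2\big(Dy,SO(n)\,g^{1/2}\big).
\]
The infimum is over smooth maps $y:\RR^n\to\RR^n$. The integrand is the energy of non-Euclidean elasticity \cite{LP}.

If $|g-g_0|\le\ep$, the Ricci--DeTurck flow with background $g_0$ exists for all time. It depends continuously on the initial data in $L^\infty$, and satisfies $|\nabla^i(g(t)-g_0)|\le C_i\ep t^{-i/2}$ \cite{KL}. We write $R(x,t)$ for its scalar curvature.

\begin{prop}\label{cacc}
Given $J\in\mathbf N$ and $\delta_0\in(0,1]$, the following holds for all small $\ep>0$. Let $g$ be a smooth periodic metric on $\RR^n$ with $|g-g_0|\le\ep$. Let $|\kappa|\le\ep$ and $0<\vartheta\le\ep^2$. Suppose that on $B_{10|\log\vartheta|}$, $g$ is within $\vartheta$ of a continuous metric whose product with $S_\kappa$ has no acute cube. Put
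\[
\mu=\int e^{-|x|/2}|R(x,1)-\kappa|\,dx,\qquad b^2=\Theta(0,1)+\delta_0|\kappa|+\vartheta/\ep .
\]
Then, for every $\theta\in(0,1)$,
\begin{gather}
R(0,1)-\kappa\ge-\theta\mu-C_\theta b^2,\label{one}\\
\sum_{i=1}^J4^i\int_{B_1}\Theta(x,2^{-i})\,dx\le C(\mu+b^2).\label{two}
\end{gather}
The constants $C$ and $C_\theta$ do not depend on $J$ or $\delta_0$.
\end{prop}

\begin{proof}
Pass to the chart $y$ of Lemma \ref{chart}, and write the metric there as $g_0+h$. Complete Ricci flows of bounded curvature are unique \cite{ChZ}. So the Ricci--DeTurck flows in the two charts are isometric at time $1$, through a map within $C\sqrt\ep$ of $y$.

\emph{Step 1: the linear term.} The flow has the form $\partial_th-\Delta h=\nabla(h*\nabla h)+\nabla h*\nabla h$. Put $N(x)=\int e^{-|x-x'|}|h(x',0)|^2dx'$. The weighted energy estimate gives
\[
\sup_{t\le1}\int e^{-|x-x'|}|h|^2dx'+\int_0^1\!\!\int e^{-|x-x'|}|\nabla h|^2dx'dt\le CN(x).
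\]
Interior estimates then give $|\nabla^ih|^2\le CN$ for $\frac12\le t\le1$.

In Duhamel's formula, put the derivatives on the heat kernel for $t\le\frac12$, and on the nonlinearity for $t\ge\frac12$. This yields $|\nabla^2(h(1)-e^\Delta h(0))|\le CN$. With $\varphi=e^{-\langle x\rangle}$, we conclude that
\begin{equation}\label{lin}
|R(\cdot,1)-\kappa-e^\Delta\ell|\le CN,\qquad\int\varphi N\le Cb^2 .
\end{equation}

Define
\[
\|\ell\|_*=\sup\Big\{\int\ell\psi:\ |\nabla^i\psi|\le\varphi\text{ for }0\le i\le3\Big\}.
\]
Let $K$ be the horizontal projection of $\Lambda_1-\Lambda_{1/2}$, smoothed by an even mollifier and normalized to have integral one. Let $K_\rho$ be its rescaling. Lemma \ref{crude} at scale $\rho\le1$ gives
\[
\int\varphi\,(K_\rho*\ell)_-\le C\rho^{-2}b^2 .
\]
Here the region $|x|>2|\log\vartheta|$ contributes at most $C\rho^{-2}\vartheta$. It follows that
\[
\int\varphi|K_\rho*\ell|\le C\|\ell\|_*+C\rho^{-2}b^2 .
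\]

We use a local reproducing formula, as in \cite{Ry}. Regard $K_\rho$ as a convolution operator, and put $S_i=1-(1-K_{2^{-i}\rho})^3$. Then $S_i$ is divisible by $K_{2^{-i}\rho}$, and
\[
1=S_0+\sum_{i\ge0}\big(S_{i+1}(1-S_i)-S_i(1-S_{i+1})\big).
\]
So each test function $\psi$ as above can be written as $\sum_{i\ge0}K_{2^{-i}\rho}*\psi_i$, where $|\psi_0-\psi|\le C\rho\varphi$ and $|\psi_i|\le C(2^{-i}\rho)^3\varphi$ for $i\ge1$. If $\psi\ge0$, this gives
\begin{equation}\label{pos}
\int\ell\psi\ge-C\rho\|\ell\|_*-C\rho^{-2}b^2 .
\end{equation}

For general $\psi$, apply \eqref{pos} to a fixed multiple of $Ce^\Delta\varphi-\psi\ge0$, and take $\rho$ small. Together with \eqref{lin}, this gives
\begin{equation}\label{mass}
\|\ell\|_*\le C(\mu+b^2).
\end{equation}
Taking $\psi$ to be a multiple of the heat kernel in \eqref{pos} proves \eqref{one}. This step used only properties (i) and (ii) of Lemma \ref{chart}.

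\emph{Step 2: blow-up.} We prove \eqref{two} by compactness. Take a sequence with $\ep_j\to0$, and put $\gamma_j^2=\mu_j+b_j^2\to0$. It suffices to show that, along a subsequence, the left side of \eqref{two} is at most $C(n)\gamma_j^2$.

Passing to a subsequence, $h_j/\gamma_j\rightharpoonup2k$ in $L^2_{\rm loc}$, and $\dv k=0$ in $B_9$. By \eqref{mass}, $\dv\dv k=\Delta\tr k$, so $\tr k$ is harmonic in $B_9$. On a slightly smaller ball we can therefore solve $\Delta Y=2\nabla\tr k$, $\dv Y=0$, with uniform bounds on all derivatives of $Y$.

Cut off $Y$ and change the charts by $\id-\gamma_jY$. This adds the symmetric part of $\nabla Y$ to $k$, and preserves (i) and (ii). In $B_8$ we now have:
\begin{itemize}
\item $\dv k=\nabla\tr k$, and $\tr k$ is smooth with uniform bounds;
\item $\dv(h_j/\gamma_j-2k)\to0$ in $H^{-1}$.
\end{itemize}

For $z\in B_7$, small $\rho$ and $O\in SO(n)$, apply Section \ref{tilt} to the metrics $O^Tg_j(z+\rho Ox)O$, with $\rho^2\kappa_j$ in place of $\kappa_j$. Denote the resulting quantity $\gamma_j^{-2}\cL_j(s)$ by $L_j(z,O)$. It equals $\rho^2\gamma_j^{-2}$ times the convolution of $\ell_j$ with a kernel of bounded mass supported in $B_{C\rho}$. By \eqref{mass}, for each fixed $\chi\in C_c^\infty(B_7)$,
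\begin{equation}\label{sum}
\int\chi^2L_j\,dz\le C\rho^2 .
\end{equation}
For fixed $\rho$ and $s$, Lemma \ref{crude} bounds $L_j$ below uniformly in $j$, $z$ and $O$. So Fatou's lemma applies.

\emph{Step 3: strong convergence.} Take $\chi=1$ on $B_6$. Integrate Lemma \ref{limit}(b) against $\chi^2$ and average over $O$, taking for $c$ the mean $c_z$ of $k$ over $B_{C\rho}(z)$. Then let $s\to0$. Moving $\chi^2$ inside the integrals over $P$ costs $O(\rho)$, so
\[
\limsup_j\ \avg_O\sum_P\omega_P|P|\int\chi^2F_{j,O\nu_P}\le C\rho+C\int\chi^2\fint_{B_{C\rho}(z)}|k-c_z|^2 .
\]
The left side does not depend on $\rho$, and the right side tends to zero with $\rho$.

Up to $o(1)$ in $L^2$, we have $\chi a_j^\sharp=\tr k_j^\sharp\,I_m-k_j^\sharp$ with $k_j^\sharp$ divergence free on $\RR^n$. Up to $o(1)$ in $H^1$, the function $\chi\zeta_{j,\nu}$ solves the corresponding equation on $\RR^n$. By Plancherel's theorem and Lemma \ref{jensen}, the left side is at least $c\limsup\|\chi a_j^\sharp\|_{L^2}^2$. Hence $h_j/\gamma_j\to2k$ strongly in $L^2(B_6)$.

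\emph{Step 4: the limit is in $H^1$.} Now take $\chi\in C_c^\infty(B_5)$ equal to $1$ on $B_4$. Let $\tilde k$ be the $L^2(\RR^n)$ projection of $\chi k$ to trace free, divergence free tensors. By Step 2, $\|\chi k-\tilde k\|_{H^1}\le C$. Put
\[
d\mathfrak m=|\widehat{\tilde k}(\xi)|^2d\xi,\qquad\mathcal F(\rho)=\int\min(\rho^2|\xi|^2,1)\,d\mathfrak m .
\]
We claim that every function $q$ that is attainable in the sense of Appendix \ref{waves} satisfies, for small $\rho$,
\begin{equation}\label{cone}
\int q(\rho|\xi|)\,d\mathfrak m\le C_q\big(\rho^2+\rho\,\mathcal F(\rho)^{1/2}\big).
\end{equation}

Write $k_z(x)=O^Tk(z+\rho Ox)O$, and similarly for $\tilde k$. Euclidean space has no acute cube, by Proposition \ref{converse}. So Lemma \ref{limit}(a) gives $\cD_s[0,X]\le0$. Together with Lemma \ref{limit}(a) for our sequence, this shows that
\[
\cD_s[\chi(z)k_z,X]\le\chi(z)^2\liminf L_j(z,O)
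\]
for every $z\in\RR^n$ and every complex $X\in C^1$.

Let $X_z$ be the superposition of the fields $X_{\xi,A}$ over the Fourier modes of $\tilde k_z$. Use $X_{\xi,A}=0$ above a frequency cutoff, which we later send to infinity. Let $c_z$ be the mean of $(\chi k-\tilde k)_z$ over $B_*$, and take $X=X_z-c_zp$. Then
\[
\cD_s[\chi(z)k_z,X]=\cD_s[\tilde k_z+r_z,X_z],\qquad r_z=\chi(z)k_z-\tilde k_z-c_z .
\]
The Poincar\'e inequality gives $\int\|r_z\|^2_{L^2(B_*)}dz\le C\rho^2$. By Plancherel's theorem, the forms $\alpha_P$ of $(\tilde k_z,X_z)$ satisfy $\int\|\alpha_P\|^2_{L^2}dz\le C_q\mathcal F(\rho)$, and
\[
\avg_O\int\cD_s[\tilde k_z,X_z]\,dz\ge\int q(\rho|\xi|)\,d\mathfrak m
\]
once the cutoff is removed. Now \eqref{cone} follows from \eqref{sum} and the Cauchy--Schwarz inequality.

The functions satisfying \eqref{cone} form a convex cone, which is invariant under dilations of the variable. Take $q_1$ and $q_2$ from Lemma \ref{symbols}. The average
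\[
q_3(t)=\frac1L\sum_{l=1}^Lq_1(2^{-l}t)
\]
is at least $-\frac CL\min(t^2,1)$ everywhere, and at least $c$ for $t\ge2^Lt_1$.

Take $\Xi=2^Lt_1$, with $L$ large and $\delta$ small. Then $q_4=q_2+Cq_3$ is at least $ct^2/2$ for $t\le t_0$, and at least $-\delta-C/L$ for $t>t_0$. Therefore
\[
q_1(t)+Cq_4(t_0t/t_1)\ge c'\min(t^2,1),
\]
with constants depending only on $n$. Now \eqref{cone} gives $\mathcal F(\rho)\le C\rho^2$. Letting $\rho\to0$, we get $\|\chi k\|_{H^1}\le C(n)$.

\emph{Step 5: conclusion.} Let $z\in B_2$ and $\rho=2^{-i}$. Let $k_{z,\rho}$ be the first order Taylor polynomial at $z$ of $\chi k$ mollified at scale $\rho$ by an even kernel. Every affine symmetric tensor is the symmetrized gradient of a quadratic vector field $Z$. Cut off $Z$ outside $B_1(z)$, and use $(\id+\gamma_jZ)\circ y_j$ as a competitor for $\Theta$. By Step 3 and Lemma \ref{chart}(ii),
\begin{multline*}
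\limsup_j\gamma_j^{-2}\Theta(y_j^{-1}z,\rho)\le C\sum_{l\ge0}2^{-5l}\fint_{B_{2^l\rho}(z)}|\chi k-k_{z,\rho}|^2\\
+C\rho^5\big(1+\|k_{z,\rho}\|^2_{C^1(B_1(z))}\big).
\end{multline*}
By Plancherel's theorem, the integral in $z$ of the right side is at most
\[
C\int\min(\rho^4|\xi|^4,1)\,|\widehat{\chi k}|^2d\xi+C\rho^5 .
\]
Since $\sum_i4^i\min(16^{-i}|\xi|^4,1)\le C|\xi|^2$, Step 4 yields \eqref{two}.
\end{proof}

\section{Application to the Ricci flow}

We use three results from \cite{BG}. There, a metric has $R\ge\kappa$ at $x$ in the $\beta$-weak sense, $0<\beta<\frac12$, if for each $C$ the infimum of $R(\cdot,t)$ over the ball of radius $Ct^\beta$ about $x$ has lower limit at least $\kappa$ as $t\to0$.
\begin{itemize}
\item This condition depends only on the germ of the metric at $x$ \cite[Theorem 1.4]{BG}.
\item If it holds at every point of a closed manifold, the regularizing Ricci flow has $R\ge\kappa$ \cite[Theorem 1.5]{BG}.
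\item Up to diffeomorphisms, that flow converges uniformly to the initial metric \cite[Theorem 1.1]{BG}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
The last result gives (3)$\Rightarrow$(4). Proposition \ref{converse} gives (4)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. Assume (2), and fix $x_0\in M$ and $\delta_1>0$. It suffices to prove the $\beta$-weak bound $\kappa-2\delta_1$ at $x_0$. We will choose $J$, $\delta_0$ and $\ep$ below, in this order.

Take coordinates centered at $x_0$ with $g(x_0)=g_0$. For small $r_*$, there is a continuous metric on $\RR^n/\mathbf Z^n$ that is within $\ep/2$ of $g_0$ and equals $g$ on $B_{4r_*}$. We may assume that $B_{4r_*}\times S_\kappa$ has no acute cube. We show that the Ricci--DeTurck flow of this metric has $R\ge\kappa-2\delta_1$ on $B_{r_*}$ at all small times. The DeTurck diffeomorphisms move points by $O(\sqrt t)$, so this implies the weak bound.

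Suppose instead that $R(x_1,T)<\kappa-2\delta_1$, where $x_1\in B_{r_*}$ and $T$ is small. Put $\vartheta=\exp(-T^{-1/4})$. Replace the initial metric by a smooth one within $\vartheta$ of it, close enough that this inequality persists.

Let $U>0$ solve
\[
-\partial_tU=\partial_i\partial_j(g^{ij}U)\quad\text{on }(0,T],
\]
where $U(\cdot,T)$ is the periodization of $\exp(-\langle(x-x_1)/T^2\rangle)$, normalized to have integral one. In the DeTurck gauge, $(\partial_t-g^{ij}\partial_i\partial_j)R=2|\mathrm{Ric}|^2\ge0$. Also $|\nabla R|\le CT^{-3/2}$ at time $T$. Hence
\begin{equation}\label{neg}
\int(R-\kappa)U\le-\delta_1\qquad\text{for all }t\le T .
\end{equation}

We need three properties of $U$. First, in the Ricci flow gauge, $u=U/\sqrt{\det g}$ solves the conjugate heat equation. With $v=\log u$, Bochner's formula gives
\[
(-\partial_t-\Delta-2\nabla v\cdot\nabla)|\nabla v|^2\le4|\mathrm{Ric}||\nabla v|^2+2|\nabla R||\nabla v| .
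\]
By the maximum principle, $|\nabla v|\le C(T/t)^{C\ep}T^{-2}+C\ep t^{-1/2}$. Therefore
\begin{equation}\label{slow}
|\nabla\log U|\le C\ep\,t^{-1/2}\qquad\text{for }t\le T^6 .
\end{equation}

Second, for a fixed test function $\psi$ we have $\frac d{dt}\int\psi U=-\int g^{ij}\psi_{ij}U$. Take $\psi=e^{\eta/\sqrt T}$, where $\eta$ is a cutoff equal to $0$ on $B_{2r_*}$ and to $1$ outside $B_{3r_*}$. This shows that $U$ has mass at most $\vartheta$ outside $B_{3r_*}$.

Third, let $r\le T^3$ and $\ep\le c2^{-J}$. Take for $\psi$ the periodization of $e^{-\langle(\cdot-x)/r\rangle}$, and use \eqref{slow}. This gives
\begin{equation}\label{harnack}
U(x',t)\le CU(x,r^2)\qquad\text{for }|x-x'|\le r,\quad4^{-J}r^2\le t\le r^2,
\end{equation}
with $C$ independent of $J$.

For $T^{8J+3}\le r\le T^3$, put
\[
\mathsf M(r)=r^2\int|R-\kappa|\,U\Big|_{t=r^2},\qquad\mathsf B(r)=\int\Theta(x,r)\,U(x,r^2)\,dx .
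\]
By \eqref{neg},
\[
\delta_1r^2\le\mathsf M(r)\le2r^2\int(R-\kappa)_-U .
\]
Apply Proposition \ref{cacc} at each $x\in B_{3r_*}$, after rescaling by $1/r$, and integrate against $U(x,r^2)$. By \eqref{slow}, the integral of $\mu$ is at most $C\mathsf M(r)$. For a small dimensional $\theta$, inequality \eqref{one} then gives
\[
\mathsf M(r)\le C_1\big(\mathsf B(r)+\delta_0|\kappa|r^2+\vartheta/\ep\big).
\]
Choose $\delta_0$ with $C_1\delta_0|\kappa|\le\delta_1/4$. For small $T$, the number $\vartheta$ is negligible compared with $r^2$. So
\begin{equation}\label{lower}
\delta_1r^2\le\mathsf M(r)\le2C_1\mathsf B(r).
\end{equation}

Now \eqref{two}, \eqref{harnack} and \eqref{lower} give
\[
\sum_{i=1}^J4^i\,\mathsf B(2^{-i}r)\le C_2\mathsf B(r),
\]
where $C_2$ depends only on $n$. Take $J\ge2C_2$. Then passing from $r$ to one of the scales $2^{-i}r$, $1\le i\le J$, at least halves $\mathsf B(r)/r^2$.

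Start from $r=T^3$, where $\mathsf B\le1$, and repeat this $\lceil7\log_2(1/T)\rceil$ times. We reach a scale $r\ge T^{8J+3}$ with $\mathsf B(r)\le Tr^2$. For small $T$ this contradicts \eqref{lower}.
\end{proof}

\appendix

\section{Construction of good charts}

We use two known facts. The first is the rigidity estimate of \cite{FJM}: for $y\in H^1(B;\RR^n)$ on a ball $B$, some $O\in SO(n)$ satisfies
\[
\int_B|Dy-O|^2\le C\int_B\dist^2(Dy,SO(n)).
\]
The second is Lipschitz truncation \cite[Section 6.6]{EG}, followed by mollification. If $\zeta\in W^{1,4}$ is supported in a fixed ball and $\lambda>0$, there is a smooth compactly supported $\zeta'$ with
\begin{equation}\label{trunc}
|\nabla\zeta'|\le C\lambda,\qquad\|\zeta'-\zeta\|_{H^1}\le C\lambda^{-1}\|\nabla\zeta\|_{L^4}^2 .
\end{equation}

\begin{lemm}\label{chart}
Let $g$ be smooth and periodic with $|g-g_0|\le\ep$, and let $b^2>\Theta(0,1)$. There is a diffeomorphism $y$ of $\RR^n$, equal to a rigid motion outside a compact set, such that $|y(0)|\le C\sqrt\ep$ and $y_*g=g_0+h$ satisfies:
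\begin{enumerate}
\item[(i)] $|h|\le C\sqrt\ep$;
\item[(ii)] $\fint_{B_K}|h|^2\le CK^5b^2$ for all $K\ge1$;
\item[(iii)] $\|\dv h\|_{H^{-1}(B_9)}\le C\sqrt\ep\,b$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $\mathfrak e(y)=\dist^2(Dy,SO(n)g^{1/2})$. We first obtain (ii) together with $|h|\le C\ep$. If $b\ge\ep$, the identity map works. Otherwise, choose $y$ with $\fint_{B_K}\mathfrak e(y)\le K^5b^2$ for all $K\ge1$, and let $K_0^5b^2=\ep^2$. Using the rigidity estimate on $B_{K_0}$, interpolate between $y$ and a rigid motion in $B_{K_0}\setminus B_{K_0/2}$. Then
\[
\fint_{B_K}\mathfrak e(y)\le C\min(\ep^2,K^5b^2)\qquad\text{for all }K\ge1 .
\]

Let $Z$ be the set where the maximal function of $\mathfrak e(y)$ is at most $C'\ep^2$, with $C'$ large. The set $Z$ contains all distant points, and
\[
|B_K\setminus Z|\le C\ep^{-2}\int_{B_{2K}}\mathfrak e(y).
\]
Let $d$ be a smooth function comparable to $\dist(\cdot,Z)+\tau$, with $|\nabla d|\le C$ and $\tau>0$ small. With an even mollifier $\chi$, put
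\[
y'(x)=\int y(x+d(x)z)\chi(z)\,dz .
\]
Each ball $B_{d(x)}(x)$ lies in a comparable ball centered in $Z$. So the rigidity estimate shows that $Dy'$ is within $C\ep$ of $SO(n)$ everywhere. By Hadamard's theorem, $y'$ is a diffeomorphism. On $Z$ we have $Dy'\to Dy$ uniformly as $\tau\to0$. So $\fint_{B_K}\mathfrak e(y')\le CK^5b^2$ for small $\tau$. Translate so that $y'(0)=0$, and write $y'_*g=g_0+h'$.

To obtain (iii), cut off $h'$ outside $B_{10}$, and decompose the result as $h^T+\nabla X+\nabla X^T$ with $\dv h^T=0$. The Calder\'on--Zygmund estimates give
\[
\|\nabla X\|_{L^2}\le Cb,\qquad\|\nabla X\|_{L^4}^4\le C\ep^2b^2 .
\]
Subtract a constant from $X$, cut it off outside $B_{10}$, and apply \eqref{trunc} with $\lambda=\sqrt\ep$ to obtain $X'$. Take $y=(\id+X')\circ y'$. Then (i) and (ii) hold, and
\[
h\circ(\id+X')=h^T+O(\sqrt\ep\,b)\qquad\text{in }L^2(B_{10}).
\]
The Piola transforms of the rows of $h^T$ under $\id+X'$ are divergence free. They differ from the rows of $h$ by $O(\sqrt\ep\,b)$ in $L^2(B_9)$, which proves (iii).
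\end{proof}

\section{The quadratic form on plane waves}\label{waves}

Here $\xi\in\RR^n$, and $A$ is a complex symmetric $n\times n$ matrix with $A\xi=0$. Both are extended by zero in the vertical directions. Quadratic forms are extended to Hermitian forms. Averages are taken over the action of $SO(n)$ on $(\xi,A)$.

\begin{lemm}\label{jensen}
For $\xi\neq0$, let $F(\nu)=\min_\lambda q_\nu(\tr A\,I_m-A,\lambda\xi)$. Summing over the pieces of $Q_1$,
\[
\avg\sum_P\omega_P|P|F(\nu_P)\ge c|A|^2 .
\]
\end{lemm}

\begin{proof}
We may take $A$ real and $|\xi|=1$. Put $z=(\nu\cdot\xi)^2$ and $A'=A+\tr A\,\xi\otimes\xi$. Minimizing in $\lambda$ gives
\[
F(\nu)=\frac12|A\nu|^2-\frac12(\tr A)^2z-\frac{(A'\nu\cdot\nu)^2}{2(1-z)} .
\]
The average of $F(\nu)$ depends only on the squared length $\sigma$ of the horizontal part of $\nu$. It equals
\[
\bar F(\sigma)=c_1\sigma-\frac12\fint_{S^{n-1}}\frac{\sigma^2(A'\theta\cdot\theta)^2}{1-\sigma(\theta\cdot\xi)^2}\,d\theta .
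\]
Since $|A'|\ge|A|$, we have $\bar F''\le-c|A|^2$.

The faces have $\sigma=n/m$. The walls all have the same area, and $\sigma=n/m+\tau_i\cdot\tau_j$. These values have mean $n/m$ and are not all equal. Finally, $\sum\omega_P|P|=e(Q_1)=0$. The claim follows from Jensen's inequality.
\end{proof}

From now on $\tr A=0$ and $k=Ae^{i\xi\cdot x}$. We call a function $q$ \emph{attainable} if there are $s\in(0,1)$ and fields $X_{\xi,A}$ with the following properties:
\begin{itemize}
\item $X_{\xi,A}$ is linear in $A$, and measurable and locally bounded in $\xi$ with values in $C^1(\overline{Q_1})$;
\item $\|\alpha_P\|_{L^2}\le C\min(|\xi|,1)|A|$ on all pieces of $Q_1$ and $Q_s$;
\item $\avg\cD_s[k,X_{\xi,A}]\ge q(|\xi|)|A|^2$.
\end{itemize}

\begin{lemm}\label{symbols}
There are constants $c,C>0$ and $0<t_0<1<t_1$, depending only on $n$, such that
\[
q_1(t)=c1_{t\ge t_1}-C\min(t^2,1)1_{t<t_1}
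\]
is attainable. Moreover, for all $\delta>0$ and $\Xi>1$, a positive multiple of
\[
q_2(t)=ct^21_{t\le t_0}-\delta1_{t_0<t\le\Xi}-C1_{t>\Xi}
\]
is attainable.
\end{lemm}

\begin{proof}
Normalize $|A|=1$. By scaling, $\cE(s)$ equals $s^{m-1}$ times $\cE(1)$ evaluated on the forms $\alpha_P(s\,\cdot)$.

\emph{Step 1: the choice $X=0$.} Let $\mathsf f(\xi)=\frac12\int_{\partial Q_1}|Y|^2$ be the face term of $\cE(1)$, where $Y=\alpha+\nabla\phi$ and $\phi$ is the minimizer. Let $\xi^T=\Pi_P\xi$, so that $|\xi^T|\ge c|\xi|$. Choose $\lambda_P=O(1/|\xi|)$ so that $B_P=\Pi_PA\nu_P+i\lambda_P\xi^T$ is orthogonal to $\xi^T$. Then $F(\nu_P)=\frac12|B_P|^2$. Put $Y_0=B_Pe^{i\xi\cdot x}$.

Let $|\xi|\ge1$. Cut off $\lambda_Pe^{i\xi\cdot x}$ within distance $1/|\xi|$ of the edges to obtain $\phi_0$. Then $\alpha+\nabla\phi_0=Y_0+O(|\xi|^{-1/2})$ in $L^2$. The field $Y_0$ is a multiple of the divergence of $e^{i\xi\cdot x}\,\xi^T\wedge B_P$. Cutting off this tensor in the same way shows that $Y_0$ is within $O(|\xi|^{-1/2})$ of a field orthogonal to all gradients. Normalizing $\phi$ by a constant, we conclude that
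\[
\|Y-Y_0\|_{L^2}+\|\phi\|_{L^2}\le C|\xi|^{-1/2},\qquad\mathsf f(\xi)=\sum_{\rm faces}|P|F(\nu_P)+O(|\xi|^{-1/2}).
\]

Since $Y$ is orthogonal to gradients and $Y_0\perp\xi^T$,
\[
\xi\cdot\nabla\mathsf f=\re\langle Y,i(\xi\cdot p)\alpha\rangle=\re\langle Y,i\phi\,\xi^T\rangle=\re\langle Y-Y_0,i\phi\,\xi^T\rangle=O(1).
\]
This bound is obvious for $|\xi|\le1$. The wall term of $\cE(1)$ does not depend on $\xi$. Hence
\begin{equation}\label{flat}
|\cD_s[k,0]|\le C(1-s)\qquad\text{for all }\xi\text{ and }s\ge\tfrac12 .
\end{equation}

\emph{Step 2: the function $q_1$.} Take the cutoffs $\theta_P$ from Lemma \ref{limit}. For $|\xi|\ge t_1$, let $X=\sum_{\rm walls}\theta_P\lambda_Pe^{i\xi\cdot x}\nu_P$. By Step 1,
\[
\cD_s=\sum\omega_P|P|F(\nu_P)+O(s)+O_s(|\xi|^{-1/2}).
\]
Fix $s$ small and then $t_1$ large, and apply Lemma \ref{jensen}. For $|\xi|<t_1$, take $X=-Ap$. Then $|\alpha_P|\le C\min(|\xi|,1)$.

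\emph{Step 3: minimal faces meeting orthogonally.} For $1\le i\le m$, put $X_i=X\cdot e_i$ and $\alpha_i=ke_i+\nabla X_i$. Suppose that:
\begin{enumerate}
\item[(a)] $\alpha_i\cdot e_i=0$ for $|p_i|\ge\frac12$;
\item[(b)] $\alpha_i$ is divergence free on the faces $p_i=\pm1$;
\item[(c)] $\alpha_i\cdot e_j+\alpha_j\cdot e_i=0$ on the edges $|p_i|=|p_j|=1$.
\end{enumerate}
Conditions (b) and (c) say that $\phi=0$ is optimal in $\cE(1)$. By (a), $\partial_i\alpha_i=\partial_i(ke_i)-\nabla k_{ii}$ is smooth.

We use $\phi=0$ as a competitor in $\cE(s)$, and differentiate at $s=1$. At an edge between faces $P$ and $P'$, conditions (a) and (c) make $\alpha_P-\alpha_{P'}$ tangent to the wall. So the edge contributes
\[
\tfrac12|\alpha_P|^2+\tfrac12|\alpha_{P'}|^2-\tfrac12|\alpha_P-\alpha_{P'}|^2=\re\langle\alpha_P,\alpha_{P'}\rangle .
\]
Thus $\liminf_{s\to1}\cD_s/(1-s)\ge\mathcal S$, where
\[
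\mathcal S=\sum_{i,\ \sigma=\pm1}\sigma\int_{p_i=\sigma}\re\langle\alpha_i,\partial_i\alpha_i\rangle
+\sum_{i<j,\ \sigma,\sigma'=\pm1}\sigma\sigma'\int_{p_i=\sigma,\ p_j=\sigma'}\re\langle\alpha_i,\alpha_j\rangle .
\]

\emph{Step 4: low frequencies.} Take
\[
X=-Ap-i\big((\xi\cdot p)Ap-\tfrac12(Ap\cdot p)\xi\big).
\]
For the affine field $A(1+i\xi\cdot x)$ in place of $k$, we get $\alpha_l=i(\xi_lAp-(Ap)_l\xi)$. These forms satisfy (a)--(c), and $\sum_l\partial_l\alpha_l=0$. Therefore
\[
\mathcal S=\tfrac12|Q_1|\sum_{l,j}\re\langle\partial_j\alpha_l,\partial_l\alpha_j\rangle=\tfrac12|Q_1||\xi|^2 .
\]
Here $\cE(s)=s^{m+1}\cE(1)$, so $\cD_s\ge c(1-s)|\xi|^2$.

Returning to $k$ changes the $\alpha_P$ by $O(|\xi|^2)$ in $C^1$. By the scaling formula, $\cD_s$ changes by $O((1-s)|\xi|^3)$. So, for a small dimensional $t_0$,
\[
\cD_s\ge c(1-s)|\xi|^2\qquad\text{for }|\xi|\le t_0,\ s\ge\tfrac12 .
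\]

\emph{Step 5: intermediate frequencies.} Assume $\xi_m=\xi\cdot e_m\ne0$. We construct $X_1,\dots,X_m$ in turn so that (a)--(c) hold and $X_i$ depends on $p_{i+1},\dots,p_m$ only through the factor $\exp(\sqrt{-1}\sum_{l>i}\xi_lp_l)$.

On $p_i=1$, conditions (b) and (c) for $j<i$ form a Neumann problem on $(-1,1)^{i-1}$ for the operator $\Delta-\sum_{l>i}\xi_l^2$. Its boundary data are
\[
\partial_jX_i=-2k_{ij}-\sqrt{-1}\,\xi_iX_j\qquad\text{on }p_j=\pm1 .
\]
For $i<m$ this problem is uniquely solvable.

For $i=m$, note that the fields $\pm\alpha_j$, $j<m$, form a divergence free field on $\partial(-1,1)^{m-1}\times\RR$. Its flux through $\{p_m=t\}$ is constant in $t$, and is also proportional to $e^{\sqrt{-1}\xi_mt}$. So the flux vanishes, which is the solvability condition. We take the solution of mean zero.

The solutions are $C^1$ up to the boundary. To see this, treat one pair of opposite sides at a time, reflect evenly across the others, and use the Schauder estimate for H\"older Neumann data.

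Extend $X_i$ off the face $p_i=1$ by $\partial_iX_i=-k_{ii}$, so that (a) holds. For $p_i\le-\frac12$, put
\[
X_i(p)=e^{-2\sqrt{-1}\xi_i}X_i(p+2e_i).
\]
Then (a)--(c) hold on this side as well. Join the two definitions by a cutoff in $|p_i|<\frac12$.

Passing from $p_j=1$ to $p_j=-1$ multiplies $\alpha_j$, $\partial_j\alpha_j$ and all $\alpha_i$ with $i<j$ by the same complex number of modulus one. So the terms of $\mathcal S$ cancel in pairs, and $\mathcal S=0$.

\emph{Step 6: the function $q_2$.} Use Step 4 for $|\xi|\le t_0$. Use Step 5 on the set where $t_0<|\xi|\le\Xi$ and $|\xi_m|\ge\delta'|\xi|$, and take $X=0$ elsewhere. The fields of Step 5 depend continuously on $\xi$ in $C^1$. So on this set $\cD_s\ge-\frac\delta2(1-s)$ once $s$ is close to $1$. By \eqref{flat}, the excluded directions cost at most $\frac\delta2(1-s)$ on average if $\delta'$ is small. Thus $(1-s)q_2$ is attainable.
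\end{proof}

\begin{thebibliography}{WXY2}
\bibitem[AFNP]{AFNP} G.~Antonelli, M.~Fogagnolo, S.~Nardulli and M.~Pozzetta, \emph{Positive mass and isoperimetry for continuous metrics with nonnegative scalar curvature}, arXiv:2403.15972.
\bibitem[An]{An} N.~Anghel, \emph{On the index of Callias-type operators}, Geom. Funct. Anal. \textbf{3} (1993).
\bibitem[Ba]{Ba} R.~Bamler, \emph{A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature}, Math. Res. Lett. \textbf{23} (2016).
\bibitem[Bi]{Bi} Y.~Bi, \emph{Dihedral rigidity for convex polytopes by smooth approximation}, arXiv:2608.06320.
\bibitem[Br]{Br} S.~Brendle, \emph{Scalar curvature rigidity of convex polytopes}, Invent. Math. \textbf{235} (2024).
\bibitem[BW]{BW} S.~Brendle and Y.~Wang, \emph{On Gromov's rigidity theorem for polytopes with acute angles}, arXiv:2308.08000.
\bibitem[BG]{BG} P.~Burkhardt-Guim, \emph{Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing Ricci flow}, Geom. Funct. Anal. \textbf{29} (2019); arXiv:1907.13116.
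\bibitem[CZ]{CZ} S.~Cecchini and R.~Zeidler, \emph{Scalar and mean curvature comparison via the Dirac operator}, Geom. Topol. \textbf{28} (2024).
\bibitem[ChZ]{ChZ} B.-L.~Chen and X.-P.~Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. \textbf{74} (2006).
\bibitem[EG]{EG} L.~C.~Evans and R.~Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.
\bibitem[FGP]{FGP} M.~Fogagnolo, G.~Gatti and A.~Pluda, \emph{Scalar curvature bounds for 3D continuous metrics through the inverse mean curvature flow}, arXiv:2605.20114.
\bibitem[FJM]{FJM} G.~Friesecke, R.~James and S.~M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. \textbf{55} (2002).
\bibitem[G]{G} M.~Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. \textbf{12} (2014); arXiv:1811.04318.
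\bibitem[JSZ]{JSZ} W.~Jiang, W.~Sheng and H.~Zhang, \emph{Weak scalar curvature lower bounds along Ricci flow}, arXiv:2110.12157.
\bibitem[KL]{KL} H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012).
\bibitem[LM]{LM} G.~Lawlor and F.~Morgan, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. \textbf{166} (1994).
\bibitem[LLS]{LLS} M.-C.~Lee, F.~Litzinger and M.~Simon, \emph{Spaces with distributional scalar curvature bounded from below: optimal regularity and positive mass}, arXiv:2606.23272.
\bibitem[LP]{LP} M.~Lewicka and M.~R.~Pakzad, \emph{Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics}, ESAIM Control Optim. Calc. Var. \textbf{17} (2011).
\bibitem[L1]{L1} C.~Li, \emph{A polyhedron comparison theorem for 3-manifolds with positive scalar curvature}, Invent. Math. \textbf{219} (2020).
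\bibitem[L2]{L2} C.~Li, \emph{The dihedral rigidity conjecture for $n$-prisms}, J. Differential Geom. \textbf{126} (2024).
\bibitem[L3]{L3} C.~Li, \emph{Dihedral rigidity of parabolic polyhedrons in hyperbolic spaces}, SIGMA \textbf{16} (2020), 099.
\bibitem[Ry]{Ry} V.~Rychkov, \emph{On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. \textbf{60} (1999).
\bibitem[WXY1]{WXY1} J.~Wang, Z.~Xie and G.~Yu, \emph{On Gromov's dihedral extremality and rigidity conjectures}, arXiv:2112.01510.
\bibitem[WXY2]{WXY2} J.~Wang, Z.~Xie and G.~Yu, \emph{A proof of Gromov's cube inequality on scalar curvature}, arXiv:2105.12054.
\end{thebibliography}
\end{document}
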